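# Hanf locality of invariant first-order logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Arb-invariant first-order logic is Hanf-local with polylogarithmic radius on all finite structures. This was known for strings, and the general case was open. More strongly, AC⁰ circuits cannot distinguish random labellings of two structures that have the same neighbourhoods of polylogarithmic radius. We also prove that order-invariant first-order logic is not Hanf-local with any constant radius, although it is Gaifman-local.

## 1. Introduction

Structures are finite and relational, distances are taken in the Gaifman graph, and logarithms are binary. Write $N_r(\bar u)$ for the set of elements within distance $r$ of a tuple or set $\bar u$. The *$r$-type* $\mathrm{tp}_r^A(\bar u)$ of a tuple is the isomorphism type of the pointed induced substructure $(A[N_r(\bar u)],\bar u)$.

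Write $A\leftrightarrows_r B$ if some bijection $A\to B$ preserves the $r$-type of every element. A sentence is *Hanf-local with radius $r(n)$* if it never distinguishes structures $A\leftrightarrows_{r(n)}B$ of sufficiently large size $n$. First-order logic (FO) is Hanf-local with constant radius [6, 14]. Hanf locality implies *Gaifman locality*, which only compares tuples of equal type within one structure [13].

A sentence using an extra symbol $<$ is *order-invariant* if, on every finite structure, its truth value is the same for all linear orders. More generally, a sentence using arbitrary numerical predicates on $[n]$ is *Arb-invariant* if its truth value does not depend on how the universe is identified with $[n]$.

### Previous results

- Grohe and Schwentick [10] proved that order-invariant FO is Gaifman-local with constant radius. To our knowledge, whether it is also Hanf-local has remained open.
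- Anderson, van Melkebeek, Schweikardt and Segoufin [1] proved that Arb-invariant FO is Gaifman-local with polylogarithmic radius. They proved Hanf locality with such a radius **for strings**, and showed that no fixed exponent works for all formulas. Lindell, Towsner and Weinstein [15] write: "The question of such a Hanf locality result for arbitrary finite structures remains open."
- Constant-radius Hanf locality holds wherever a logic collapses to FO. This covers order-invariant FO on strings and trees [3]. On bounded degree it covers successor-invariant FO [8], two-variable order-invariant FO [9], and the cluster and local-order fragments [7, 2]. The Hanf theorems of [15] concern auxiliary relations of bounded reach, which excludes linear orders.
- With modular counting quantifiers, positive and negative results on Hanf locality are known for strings [12].

### New results

A structure on $[n]$ is given to a circuit by one bit for each relation symbol and tuple. Circuits have NOT gates and unbounded fan-in AND and OR gates, and size counts all gates, including inputs. For a permutation $\sigma\in\mathfrak S_n$, let $\sigma A$ be the image of $A$ under $\sigma$.

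**Theorem 1.** For every signature $\tau$ and depth $D$ there is a constant $c$ with the following property. Let $S\ge n\ge2$ and $0<\varepsilon\le1/2$. Let $A,B$ be $\tau$-structures on $[n]$ with $A\leftrightarrows_R B$, where $R\ge(\log(S/\varepsilon))^c$. Then every circuit $C$ of depth at most $D$ and size at most $S$ satisfies
$$\Bigl|\Pr_\sigma[C(\sigma A)=1]-\Pr_\sigma[C(\sigma B)=1]\Bigr|\le\varepsilon,$$
where $\sigma$ is uniform in $\mathfrak S_n$.

**Corollary 2.** Every Arb-invariant sentence, and hence every order-invariant sentence, is Hanf-local with radius $(\log n)^{O(1)}$ on all finite structures.

*Proof.* Replace quantifiers by gates and hard-wire the numerical predicates. This gives circuits of constant depth and polynomial size. By invariance, both probabilities in Theorem 1 belong to $\{0,1\}$. Take $\varepsilon=1/2$. ∎

The corollary extends to formulas with free variables by marking their values with unary predicates.

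**Theorem 3.** There is an FO sentence, order-invariant on all finite structures, that is not Hanf-local with radius $(\log n)^{1/6}$. In particular, order-invariant FO is not Hanf-local with constant radius.

Thus a polylogarithmic radius always suffices for order-invariant FO, and is sometimes necessary.

### Method and credit

We start from the key idea of Grange [9], who divides neighbourhood types into rare and frequent ones. Rare types are matched rigidly by an isomorphism and shielded by layers of neighbours. Frequent types have scattered spare occurrences that can be used freely.

Section 3 gives a version of this dichotomy that needs no degree bound and whose radius is polynomial in the length of the tuple considered. This lets us handle tuples of polylogarithmic length. Section 4 is an average-case form of the layer-switching arguments of [10, 1]. Together these show that circuits are well approximated by sums of local functions (Section 5). Braverman's sandwiching argument [4] then gives Theorem 1 (Section 6).

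Grange also builds orders with "universal" segments, each realising every frequent local configuration. Section 7 reverses this idea. We build structures in which every order has segments that meet almost every neighbourhood, and a formula uses these segments to pass information between distant elements.

## 2. Tools and conventions

In Sections 2–6, implicit constants depend only on $\tau$ and the circuit depth. For $x\ge4$, $\operatorname{plog}(x)$ denotes a quantity bounded by $(\log x)^{O(1)}$. Error parameters lie in $(0,1/2]$, and $S\ge n\ge 2$. We use four published results.

**Fact A** (Linial, Mansour and Nisan [16]). There is an integer $t=\operatorname{plog}(S/\eta)$ such that every $G:\{0,1\}^m\to\{0,1\}$ computed in depth $D$ and size $S$ satisfies $\sum_{|I|>t}\widehat G(I)^2\le\eta$.

**Fact B** (Braverman [4, Lemma 8 and Proposition 9]; see also [11]). Let $C$ have depth $D$ and size at most $S$, and let $\nu$ be any distribution on its inputs. There are a real polynomial $p$ and a circuit $\mathcal E$, of depth at most $D+3$ and size $(S/\eta)^{O(1)}$, such that:

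- $\Pr_\nu[\mathcal E=1]\le\eta$, and $p=C$ wherever $\mathcal E=0$;
- $\deg p\le\operatorname{plog}(S/\eta)$, and $|p|\le2^{\operatorname{plog}(S/\eta)}$ on all Boolean inputs.

**Fact C** (Young's rule and Frobenius' formula; see [5]). The irreducible representations $V_\lambda$ of $\mathfrak S_n$ are indexed by partitions $\lambda$ of $n$ and are defined over $\mathbb R$. The space $V_\lambda$ has a nonzero vector fixed by the pointwise stabiliser of $k$ points exactly when $\lambda_1\ge n-k$. In that case it occurs in the permutation representation on injective $k$-tuples, so $\dim V_\lambda\le(n)_k:=n!/(n-k)!$. The normalised character of a transposition is
$$\kappa_\lambda=\binom n2^{-1}\sum_i\sum_{j=1}^{\lambda_i}(j-i)\ \le\ \frac{\lambda_1-1}{n-1}.$$
(The inequality holds because row $i$ contributes at most $\lambda_i(\lambda_1-1)/2$ to the sum.)

**Fact D** (McDiarmid [17]). If $h:\{0,1\}^d\to\mathbb R$ changes by at most $1$ when one bit changes, then under the uniform distribution each of $\Pr[h\ge\mathbb Eh+t]$ and $\Pr[h\le\mathbb Eh-t]$ is at most $e^{-2t^2/d}$, for $t\geq 0$.

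In proving Theorem 1 we assume that one relation of every structure is its Gaifman adjacency relation. This is harmless: if $A\leftrightarrows_{R+1}B$, then their expansions by this relation satisfy $\leftrightarrows_R$, and the circuit can ignore the new bits. Under this convention, induced substructures have induced Gaifman graphs.

The *$r$-clusters* of a $k$-tuple $\bar u$ are the components of the graph on $[k]$ that joins $i,j$ when $\operatorname{dist}(u_i,u_j)\le2r+1$. Entries in one cluster are within distance $(k-1)(2r+1)$ of each other. We use two elementary observations.

**(T1)** An isomorphism between the $r$-neighbourhoods of $\bar u$ and $\bar v$ preserves the $h$-type of every tuple from $N_{r-h}(\bar u)$.

**(T2)** The $r$-type of $\bar u$ determines, and is determined by, its $r$-clusters $I$ and the $r$-types of the subtuples $\bar u_I$. Indeed, the sets $N_r(\bar u_I)$ are the components of $A[N_r(\bar u)]$.

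## 3. Rare and frequent types without a degree bound

Fix a structure $A$ and an integer $\rho\ge1$. Let $Z\subseteq A$, and let $\alpha$ be an automorphism of $A[N_\rho(Z)]$ with $\alpha(Z)=Z$. Suppose that each entry of an injective tuple $\bar u$ lies either in $Z$ or outside $N_\rho(Z)$. Applying $\alpha$ to the entries in $Z$, and leaving the others fixed, is called a *$\rho$-twist* of $\bar u$.

**Lemma 4.** If injective $k$-tuples $\bar u,\bar v$ of $A$ have the same $72k^3\rho$-type, then at most $2k+1$ successive $\rho$-twists transform $\bar u$ into $\bar v$.

*Proof.* Put $w=2\rho+1$. For each $\rho$-cluster $I$ of $\bar u$, let $\theta_I=\mathrm{tp}_\rho(\bar u_I)$. An *occurrence* of $\theta_I$ is any tuple of that type in $A$.

Call $I$ *frequent* if, for every set of at most $3k$ elements, some occurrence of $\theta_I$ has all its entries at distance greater than $w$ from that set. Otherwise call $I$ *rare*.

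*Step 1: one twist corrects all rare clusters.* Skip this step if there are none. Let $Y$ be the set of all entries of all occurrences of the types $\theta_I$ with $I$ rare. For each rare $I$ there is a set of at most $3k$ elements that is within distance $w$ of every occurrence. Each occurrence has diameter at most $(k-1)w$. Hence $Y\subseteq N_{kw}(M)$ for some set $M$ with $|M|\le3k^2$. By (T1), the $kw$-type of an element determines whether it belongs to $Y$.

By the pigeonhole principle, choose $b\in\{0,w,\dots,kw\}$ so that no $\operatorname{dist}(u_i,Y)$ lies in $(b,b+w]$. Put
$$Z=N_b(Y),\qquad U=N_\rho(Z),\qquad h=(2k+1)w.$$
Then $U\subseteq N_h(M)$, and the $h$-type of an element determines its membership in both $Y$ and $U$.

Assign to each element of $U$ a point of $M$ within distance $h$. Adjacent elements receive points at distance at most $2h+1$. So any two elements in one component of $A[U]$ are at distance at most $\Delta=3k^2(2h+1)$ in $A$. Note that
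$$\Delta+h\le24k^3w\le72k^3\rho.$$

Let $\pi$ be an isomorphism witnessing the hypothesis. If $u_i\in U$, its component in $A[U]$ lies in $N_\Delta(u_i)$. By (T1), $\pi$ preserves membership in $U$ and $Y$ on this component, and so maps it into the component of $v_i$. The same argument for $\pi^{-1}$ shows that the map is onto that component.

Thus $\pi$ restricts to an isomorphism between two unions of components of the structure $(A[U],Y)$. The remaining components on the two sides have the same multiset of isomorphism types. The restriction therefore extends to an automorphism $\alpha$ of $(A[U],Y)$. It preserves distance to $Y$, so $\alpha(Z)=Z$.

Every $u_i$ is in $Z$ or at distance greater than $w$ from $Z$. Hence $(Z,\alpha)$ defines a twist $\bar u'$ of $\bar u$. The subtuple in $Z$ keeps its $\rho$-type, the other subtuple is unchanged, and the two remain more than $w$ apart. So
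$$\mathrm{tp}_\rho(\bar u')=\mathrm{tp}_\rho(\bar u)=\mathrm{tp}_\rho(\bar v).$$
The entries of rare clusters lie in $Y$, so $\bar u'$ and $\bar v$ agree on them.

*Step 2: move frequent clusters through spare occurrences.* For each frequent $I$ in turn, choose an occurrence $\bar z_I$ of $\theta_I$ at distance greater than $w$ from $\bar u'$, from $\bar v$, and from all earlier choices. At most $3k$ elements have to be avoided, so this is possible.

Replace the frequent subtuples $\bar u'_I$ by $\bar z_I$, one at a time. Then replace the $\bar z_I$ by $\bar v_I$, one at a time.

In each replacement, the old and new subtuples are more than $w$ apart, and both are more than $w$ from all other current entries. Their $\rho$-neighbourhoods are therefore isomorphic, disjoint and non-adjacent. Exchanging these neighbourhoods shows that the replacement is a twist, with $Z$ the set of entries of the two subtuples. This step uses at most $2k$ twists. ∎

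## 4. Circuits do not detect twists

Fix $A$ on $[n]$ and a circuit $C$ of depth $D$ and size at most $S$. Put $f(\sigma)=C(\sigma A)$. For injective $k$-tuples $\bar a$ of labels and $\bar u$ of elements, define
$$\Phi_{\bar a}(\bar u)=\mathbb E\,[f(\sigma)\mid\sigma(\bar u)=\bar a].$$

**Lemma 5.** For every $k$ and $\delta$ there is $\rho\le(k\log(S/\delta))^{O(1)}$ such that every $\rho$-twist changes every $\Phi_{\bar a}$ by at most $\delta$.

*Proof.* Put $\eta=(\delta/(4n^k))^2$ and take $t$ from Fact A. Let $\rho$ be the least integer that is at least $4t$ and at least $16\ln(4n^k/\delta)$.

Consider a twist $(Z,\alpha)$ of $\bar u$, and let $q$ be the order of $\alpha$. Let $L_j$ be the set of elements at distance exactly $j$ from $Z$. The automorphism $\alpha$ preserves each of $L_0,\dots,L_\rho$. For $y\in\mathbb Z_q^\rho$, let $\beta_y$ be the permutation that acts as $\alpha^{y_{j+1}+\dots+y_\rho}$ on $L_j$ for $0\le j<\rho$, and fixes everything else.

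*Each bit of $\beta_y^{-1}A$ depends on at most one coordinate of $y$.* Such a bit says whether a tuple $\beta_y(\bar x)$ belongs to a given relation of $A$. If all entries of $\bar x$ are at distance at least $\rho$ from $Z$, the bit is constant. Otherwise, let $j-1<\rho$ be their least distance from $Z$. If some entry has distance greater than $j$, the bit is always $0$. In the remaining case, $\bar x$ lies in $L_{j-1}\cup L_j$. We may then cancel the automorphism $\alpha^{y_{j+1}+\dots+y_\rho}$, and only $y_j$ remains.

For $z\in\mathbb Z_q$, let $\bar u^{(z)}$ result from applying $\alpha^z$ to the entries of $\bar u$ in $Z$. Put $\psi(z)=\Phi_{\bar a}(\bar u^{(z)})$. We must bound $|\psi(0)-\psi(1)|$. The function $\psi$ has period at most $n^k$, so it has at most $n^k$ nonzero Fourier coefficients.

Let $\sigma$ be uniform subject to $\sigma(\bar u)=\bar a$. Then $\sigma\beta_y^{-1}$ is uniform among the permutations that send $\bar u^{(y_1+\dots+y_\rho)}$ to $\bar a$. So for a nontrivial character $\chi$ of $\mathbb Z_q$,
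$$\widehat\psi(\chi)=\mathbb E_\sigma\mathbb E_y\Bigl[C(\sigma\beta_y^{-1}A)\prod_{j=1}^\rho\overline{\chi(y_j)}\Bigr].$$

Sample $y$ by choosing $y^0,y^1\in\mathbb Z_q^\rho$ and $x\in\{0,1\}^\rho$ uniformly and independently, and setting $y_j=y_j^{x_j}$. For fixed $\sigma,y^0,y^1$, put
$$G(x)=C(\sigma\beta_y^{-1}A),\qquad K(x)=\prod_j\chi(y_j^{x_j}).$$
The function $G$ is computed by $C$ with its inputs replaced by literals and constants. Split the Fourier expansions at degree $t$. Fact A and Cauchy–Schwarz give
$$|\mathbb E_x\,G\overline K|\le\sqrt\eta+\Bigl(\sum_{|I|\le t}|\widehat K(I)|^2\Bigr)^{1/2}.$$

The number $|\widehat K(I)|^2$ is a product of $\rho$ independent factors $|\chi(y_j^0)\pm\chi(y_j^1)|^2/4$. Each has mean $1/2$, since $\chi$ is nontrivial. The sum therefore has mean $\Pr[\mathrm{Bin}(\rho,\frac12)\le t]\le e^{-\rho/8}$, by Fact D. By Jensen's inequality,
$$|\widehat\psi(\chi)|\le\sqrt\eta+e^{-\rho/16}\le\frac{\delta}{2n^k}.$$
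Summing over the nonzero coefficients gives $|\psi(0)-\psi(1)|\le\delta$. ∎

## 5. Approximation by local functions

Let $\mathcal L(k,r)$ be the real linear span of the functions
$$X\longmapsto\mathbf 1[\mathrm{tp}_r^X(\bar a)=\theta]$$
on structures $X$ with universe $[n]$. Here $\bar a$ is a tuple of at most $k$ labels and $\theta$ is an $r$-type.

These spaces contain the constants and increase with $k$ and $r$. By (T1),
$$\mathcal L(k,r)\cdot\mathcal L(k',r)\subseteq\mathcal L(k+k',r).$$
Every input bit belongs to $\mathcal L(k_0,0)$, where $k_0$ is the maximum arity of the signature.

Write $\mathbb E_Ag=\mathbb E_\sigma\, g(\sigma A)$ and $\|g\|_A=(\mathbb E_Ag^2)^{1/2}$.

**Lemma 6.** If $A\leftrightarrows_RB$ and $R\ge k(2r+1)$, then $\mathbb E_Ag=\mathbb E_Bg$ for all $g\in\mathcal L(k,r)$.

*Proof.* We have $\mathrm{tp}_r^{\sigma A}(\bar a)=\mathrm{tp}_r^A(\sigma^{-1}\bar a)$, and $\sigma^{-1}\bar a$ is uniform among tuples with the equality pattern of $\bar a$. It thus suffices to show that each $r$-type $\theta$ of length at most $k$ has equally many occurrences in $A$ and $B$. We use induction on its number of $r$-clusters.

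If there is one cluster, the $r$-neighbourhood of an occurrence lies in the $R$-neighbourhood of its first entry. So the number of occurrences with a given first entry depends only on the $R$-type of that entry. The claim follows from $A\leftrightarrows_R B$.

Now let $\theta$ have clusters $I_1,\dots,I_s$ of types $\theta_1,\dots,\theta_s$, where $s\ge2$. Consider the tuples whose restriction to $I_j$ has type $\theta_j$ for every $j$. Their number is a product of one-cluster counts, so it is the same in $A$ and $B$. Being such a tuple depends only on the $r$-type. By (T2), each such tuple either has type $\theta$ or has fewer than $s$ clusters. Subtract the tuples of the second kind, whose numbers agree by induction. ∎

Give the real functions on $\mathfrak S_n$ the $L^2$ norm of the uniform distribution. Let $\mathfrak S_n$ act on them by $(\gamma\cdot f)(\sigma)=f(\gamma^{-1}\sigma)$. Write $f^{\le k}$ for the orthogonal projection of $f$ onto the isotypic components with $\lambda_1\ge n-k$. By Schur's lemma, a central element of the group algebra acts on the $\lambda$-component as a scalar, namely its normalised trace on $V_\lambda$.

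**Lemma 7.** For $f(\sigma)=C(\sigma A)$, there is $k\le\operatorname{plog}(S/\delta)$ with $1\le k\le n$ and $\|f-f^{\le k}\|\le\delta$.

*Proof.* Put $\eta=\delta^2/n$ and $m=\lfloor n/2\rfloor$. Choose disjoint transpositions $s_1,\dots,s_m$, and let $s_x=\prod_js_j^{x_j}$ for $x\in\{0,1\}^m$. The group algebra elements
$$Q_I=\mathbb E_x\bigl[(-1)^{\sum_{j\in I}x_j}s_x\bigr]\qquad(I\subseteq[m])$$
act as mutually orthogonal projections that sum to the identity. The value $(Q_If)(\sigma)$ is the Fourier coefficient at $I$ of $x\mapsto C(s_x\sigma A)$.

Each bit of $s_x\sigma A$ depends on at most $k_0$ coordinates of $x$. So this function of $x$ has a circuit of depth $D+O(1)$ and size $O(S)$. By Fact A, there is $t=\operatorname{plog}(S/\delta)$ such that $Q=\sum_{|I|>t}Q_I$ satisfies $\langle f,Qf\rangle\le\eta$. The same $t$ works for every choice of the transpositions. Hence the average $\overline Q$ of all conjugates of $Q$ satisfies $\langle f,\overline Qf\rangle\le\eta$.

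Fix $\lambda$. The normalised traces of the $Q_I$ on $V_\lambda$ form a probability distribution on sets $I$. The central element $\overline Q$ acts on the $\lambda$-component as the scalar $q_\lambda=\Pr[|I|>t]\ge0$. Since $\sum_{I\ni j}Q_I=(1-s_j)/2$, Fact C gives
$$t+mq_\lambda\ \ge\ \mathbb E|I|=\frac{m(1-\kappa_\lambda)}2\ \ge\ \frac{n-\lambda_1}4.$$
Take $k=\min(n,4t+4)$. If $\lambda_1<n-k$, then $q_\lambda\ge1/n$. Therefore
$$\|f-f^{\le k}\|^2\le n\langle f,\overline Qf\rangle\le\delta^2.\qquad∎$$

**Proposition 8.** For every $A$, every circuit $C$ of depth $D$ and size at most $S$, and every $\delta$, there are $k,r\le\operatorname{plog}(S/\delta)$ and $g\in\mathcal L(k,r)$ with $\|C-g\|_A\le\delta$.

*Proof.* By Lemma 7, choose $k$ with $\|f-f^{\le k}\|\le\delta/2$. Take $\rho$ from Lemma 5 for the error $\delta/(2(2k+1)n^k)$, and put $r=72k^3\rho$. Since $n\le S$, both $k$ and $r$ are $\operatorname{plog}(S/\delta)$.

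Let $W$ be the space of functions $\sigma\mapsto g(\sigma A)$ with $g\in\mathcal L(k,r)$. It is invariant under $\mathfrak S_n$, because relabelling permutes the generators of $\mathcal L(k,r)$.

For an injective $k$-tuple $\bar a$, let $P_{\bar a}$ be the average of the elements of its pointwise stabiliser. Then
$$(P_{\bar a}f)(\sigma)=\Phi_{\bar a}(\sigma^{-1}\bar a).$$
By Lemmas 4 and 5, $\Phi_{\bar a}$ varies by at most $\delta/(2n^k)$ among tuples of one $r$-type. So $P_{\bar a}f$ is uniformly within $\delta/(2n^k)$ of an element of $W$. Put $T=\sum_{\bar a}P_{\bar a}$. Then $\|Tf-f_1\|\le\delta/2$ for some $f_1\in W$.

The element $T$ is central. It acts on the $\lambda$-component as
$$(n)_k\cdot\frac{\dim(P_{\bar a}V_\lambda)}{\dim V_\lambda}.$$
By Fact C, this scalar is $0$ if $\lambda_1<n-k$, and at least $1$ otherwise. Let $T^+$ act by the reciprocal scalar where it is nonzero, and by $0$ elsewhere. Then $\|T^+\|\le1$ and $T^+Tf=f^{\le k}$.

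The invariant subspace $W$ is the sum of its isotypic parts, so $T^+f_1\in W$. Finally,
$$\|f-T^+f_1\|\le\|f-f^{\le k}\|+\|T^+(Tf-f_1)\|\le\delta.\qquad∎$$

## 6. Proof of Theorem 1

Proposition 8 controls the approximation only on labellings of $A$. Following Braverman [4], we turn it into a lower bound that holds on all structures.

Put $\eta=\varepsilon/8$. Apply Fact B to the equal mixture of the distributions of $\sigma A$ and $\sigma B$. We obtain $p$ and $\mathcal E$ with $\mathbb E_A\mathcal E\le2\eta$ and $\mathbb E_B\mathcal E\le2\eta$. Let $\Lambda=2^{\operatorname{plog}(S/\varepsilon)}\ge 1$ bound $|p|$.

Apply Proposition 8 to the circuit $\mathcal E$. It gives $g\in\mathcal L(k,r)$ with
$$\|\mathcal E-g\|_A\le\sqrt\eta/\Lambda,\qquad k,r\le\operatorname{plog}(S/\varepsilon).$$
Define
$$F=C\vee\mathcal E,\qquad u=p\,(1-g),\qquad h=1-(1-u)^2.$$
Then $h\in\mathcal L(2k+2k_0\deg p,\ r)$. If $c$ is large enough, Lemma 6 gives $\mathbb E_Ah=\mathbb E_Bh$.

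Where $F=0$, we have $p=C=0$, and hence $u=h=0$. Where $F=1$, we have $F-h=(1-u)^2$. So on every structure,
$$F-h=(F-u)^2\ge0.$$
Also $F=\mathcal E+p\,(1-\mathcal E)$, which gives $F-u=\mathcal E+p\,(g-\mathcal E)$. Consequently,
$$\mathbb E_A(F-h)\le2\,\mathbb E_A\mathcal E+2\Lambda^2\|g-\mathcal E\|_A^2\le6\eta.$$
Combining these facts,
$$\mathbb E_BC\ \ge\ \mathbb E_BF-2\eta\ \ge\ \mathbb E_Bh-2\eta\ =\ \mathbb E_Ah-2\eta\ \ge\ \mathbb E_AF-8\eta\ \ge\ \mathbb E_AC-\varepsilon.$$
Exchanging $A$ and $B$ completes the proof. ∎

## 7. Proof of Theorem 3

We distinguish a hypercube from two copies of its antipodal quotient. Both are equipped with auxiliary elements that have only short-range connections.

In $\mathbb F_2^d$, write $e_0,\dots,e_{d-1}$ for the unit vectors and $\mathbf 1$ for their sum. Put $z_i=e_0+\dots+e_{i-1}$, so that $z_0=0$ and $z_d=\mathbf 1$.

### 7.1 A first-order class

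The signature has unary symbols for three sorts, called *vertices*, *coordinates* and *probes*, and a unary symbol On. It has binary symbols Own, $\prec$, Flip, Link and Dist, and ternary symbols Plus, Times and Val.

Let $\mathrm{Ax}$ be the conjunction of the following conditions. None of them mentions $<$. Each relation is required to hold only for the tuples described.

1. **Sorts.** The three sorts partition the universe. Own assigns a vertex, its *owner*, to every coordinate and every probe.

2. **Coordinates.** The set $K_v$ of coordinates owned by $v$ is linearly ordered by $\prec$. Identify it with $\{0,\dots,d-1\}$ and write $(v,i)$ for its element $i$. Plus and Times are addition and multiplication restricted to $K_v$. Moreover, $d=m^3$ for some integer $m\ge40$. Put $s=m^2$.

3. **Edges.** Flip assigns a vertex $g_i(v)$ to each coordinate $(v,i)$. Write $v\sim w$ if $w=g_i(v)$ for some $i$. Whenever $v\sim w$, Link restricts to an order isomorphism $K_v\to K_w$. We require $g_i(g_i(v))=v$ and $g_i(g_j(v))=g_j(g_i(v))$.

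4. **Names.** Let $\mathrm{name}(v)\in\mathbb F_2^d$ be the characteristic vector of On on $K_v$. Its entry $0$ is zero, and
$$\mathrm{name}(g_i(v))\in\{\mathrm{name}(v)+e_i,\ \mathrm{name}(v)+e_i+\mathbf 1\}.$$
Exactly two vertices have an all-zero name.

5. **Balls.** $\mathrm{Dist}((v,i),w)$ holds exactly when $i\le s$ and the $\sim$-distance from $v$ to $w$ is at most $i$. Let $\mathrm{Ball}(v)$ be the $\sim$-ball of radius $s$ around $v$.

6. **Probes.** For each probe $p$ owned by $v$, the relation $\mathrm{Val}(p,\cdot,\cdot)$ is the graph of a function $K_v\to\mathrm{Ball}(v)$, written $i\mapsto p(i)$. Every such function is represented by exactly one probe.

These conditions are first-order on finite structures. Arithmetic and Dist are specified by their recursion equations along $\prec$. The condition on $d$ says that the last coordinate equals $(m-1)(m^2+m+1)$. Conditions 3 and 4 use Link to match coordinates of adjacent vertices.

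For condition 6, require that every vertex owns a probe, that distinct probes represent distinct functions, and that the represented functions are closed under changing one value within the ball. This is a local version of the power-set device in Gurevich's example [14, Section 5.2].

On each $\sim$-component of a model, $d$ is constant and the $g_i$ define a transitive action of $\mathbb F_2^d$. By condition 4, the stabiliser of a vertex is contained in $\{0,\mathbf 1\}$. Choose a vertex of name zero as the origin. The axioms then determine the component, together with the elements it owns, as one of two structures:

- $H_m$, with vertex set $\mathbb F_2^d$, in which every name occurs twice;
- $F_m$, with vertex set $\mathbb F_2^d/\{0,\mathbf 1\}$, in which every name occurs once.

Thus the finite models of $\mathrm{Ax}$ are exactly the structures $H_m$ and $F_m\sqcup F_{m'}$, for $m,m'\ge40$.

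**Lemma 9.** If $2r+1<m$, then $H_m\leftrightarrows_rF_m\sqcup F_m$.

*Proof.* Since $2s<d$, the quotient map on vertices maps each $\mathrm{Ball}(v)$ bijectively onto the corresponding ball. It therefore extends to coordinates and probes, giving a map $\pi:H_m\to F_m$ that is exactly two-to-one.

Regard each vertex as its own owner. In both structures, the entries of a tuple in a relation have at most two owners, and these are at $\sim$-distance at most $s$.

Fix an element $x$ of $H_m$ with owner $v$. Let $U$ be the set of elements whose owners are within $\sim$-distance $rs$ of $v$, and define $U'$ in the same way from $\pi(v)$. For vertices $u,u'\in U$, the distance from $u$ to $u'+\mathbf 1$ is at least $d-2rs>s$. So passing to the quotient identifies no elements of $U$ and creates no new relations among them. Hence $\pi$ is an isomorphism $H_m[U]\to F_m[U']$.

The set $U$ contains the Gaifman $r$-ball of $x$, and every tuple that witnesses a step of a path of length at most $r$ from $x$. The same holds for $U'$ and $\pi(x)$. So $x$ and $\pi(x)$ have the same $r$-type. Sending the two elements of each fibre of $\pi$ to the two copies of $F_m$ gives the required bijection. ∎

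### 7.2 Every order has universal segments

Fix any linear order $<$ on $H_m$. Cut its vertex set into $2d$ consecutive segments $J_0<\dots<J_{2d-1}$, each of size at least $2^d/(4d)$. Call a vertex *good* if its ball meets every segment.

**Lemma 10.** There is a vertex $a$ such that $a+z_i$ and $a+z_i+\mathbf 1$ are good for all $0\le i<d$.

*Proof.* Fix a segment $J$. Let $h(v)$ be the Hamming distance from $v$ to $J$, and let $\mu=\mathbb Eh$. By Fact D,
$$\frac1{4d}\le\Pr[h=0]\le e^{-2\mu^2/d}.$$
Since $e^{-2s^2/d}=e^{-2m}<1/(4d)$, we have $\mu<s$. A second use of Fact D gives
$$\frac{\Pr[h>s]}{4d}\le e^{-2(\mu^2+(s-\mu)^2)/d}\le e^{-s^2/d}=e^{-m}.$$
Summing over the segments, the fraction of vertices that are not good is at most $8d^2e^{-m}$. For uniform $a$, the probability that one of the $2d$ listed vertices is not good is therefore at most $16d^3e^{-m}=16m^9e^{-m}$. This is less than $1$ for $m\ge40$. ∎

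### 7.3 The sentence

Work in any ordered model of $\mathrm{Ax}$. Let $p,q$ be probes with a common owner $a$, put $d=|K_a|$, and suppose that $p(0)<\dots<p(d-1)$. Each of the following notions is first-order definable from $p$, $q$ and $<$.

- The *index* of a vertex $w\ge p(0)$ is the largest $i\in K_a$ with $p(i)\le w$.

- A vertex $y$ is *tuned* if it owns a probe $p'$ such that $j\mapsto\mathrm{index}(p'(j))$ is an order isomorphism $K_y\to K_a$. For tuned $y$, this defines the unique order isomorphism between the two coordinate sets, however far $y$ is from $a$. So $\mathrm{name}(y)+\mathrm{name}(a)$ is a definable subset of $K_a$.

- A vertex $y$ has *position* $i\in K_a$ if it is tuned and $\mathrm{name}(y)+\mathrm{name}(a)\in\{z_i,z_i+\mathbf 1\}$.

- The set $Y_{p,q}$ consists of all vertices of position $0$, and one vertex for each position $i>0$ that occurs. That vertex is the $<$-least one of position $i$ if $q(i)=a$, and the $<$-greatest one otherwise.

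Let $\psi$ be the following first-order sentence.

> There are probes $p,q$ as above such that exactly two vertices have position $0$, and, in the $\sim$-graph induced on $Y_{p,q}$, these two have degree $1$ and all others have degree $2$.

**Lemma 11.** For every linear order, $\psi$ is false in $F_m\sqcup F_{m'}$ and true in $H_m$.

*Proof.* Suppose that $\psi$ holds. The two vertices of position $0$ are the only vertices of odd degree in a finite graph, so they lie in the same component. They are distinct, and both have the name of $a$. This is impossible in $F_m\sqcup F_{m'}$.

Now order $H_m$ arbitrarily, and take $a$ from Lemma 10. Since $a$ is good, it owns a probe $p$ with $p(i)\in J_{2i}$ for all $i$. Every good vertex $y$ owns a probe $p'$ with $p'(i)\in J_{2i+1}$ for all $i$. Then $p'(i)$ has index $i$, so $y$ is tuned.

It follows that the vertices of position $i$ are exactly $a+z_i$ and $a+z_i+\mathbf 1$. Choose a probe $q$ at $a$ such that $q(i)=a$ exactly when $a+z_i<a+z_i+\mathbf 1$. Then
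$$Y_{p,q}=\{a+z_0,\ a+z_1,\ \dots,\ a+z_d\}.$$
This is an induced path whose ends are the two vertices of position $0$. So $\psi$ holds. ∎

Put $\varphi=\mathrm{Ax}\wedge\psi$. By Lemma 11, an ordered finite structure satisfies $\varphi$ exactly when its underlying structure is some $H_m$. So $\varphi$ is order-invariant on all finite structures.

By Lemma 9, $\varphi$ distinguishes two structures related by $\leftrightarrows_r$, where $r=\lfloor m/2\rfloor-1$. Their common size $n$ satisfies
$$n\le2^d\bigl(1+d+(d+1)^{sd}\bigr),$$
so $\log n=O(m^5\log m)$. Hence $r\ge(\log n)^{1/6}$ for all large $m$. This proves Theorem 3. ∎

**Scope.** We have not determined the optimal exponent for order-invariant FO. The structures in Theorem 3 have unbounded degree, so they do not decide the bounded-degree collapse conjecture of [9].
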